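# A short proof of local well-posedness and global stability for the two-phase Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the two-phase Stefan problem, a solid and a liquid are separated by an unknown interface that moves with the jump of the heat flux. Hadžić, Navarro and Shkoller proved local well-posedness in $H^6$ and global stability for small temperatures. We derive both theorems from linear parabolic theory and one unweighted energy inequality for the interface. This inequality uses only the sign of the normal derivative of the temperature, so no Hopf-type lower bound is needed. The global theorem obtained is stronger: the smallness threshold does not depend on the shape of the initial temperature, and the interface stays bounded in $H^6$.

## 1. Introduction to the problem

### 1.1. Problem formulation and the reference domains

Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain. A closed curve $\Gamma(t)\subset\Omega$ encloses the solid phase $\Omega^-(t)$, and the liquid phase $\Omega^+(t)$ lies outside it. The temperatures $p^\pm$ and the normal velocity $V_{\Gamma(t)}$ satisfy

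$$
\begin{aligned}
p^\pm_t&=\Delta p^\pm&&\text{in }\Omega^\pm(t),\\
p^\pm=0,\quad V_{\Gamma(t)}&=-[\partial_np]&&\text{on }\Gamma(t),\\
\partial_\nu p^+&=0&&\text{on }\partial\Omega.
\end{aligned}\tag{1.1}
$$

Here $n$ is the unit normal pointing into $\Omega^+(t)$, and $[f]=f^+-f^-$. Any curve with zero temperature on both sides is a steady state.

Fix a smooth simple closed reference curve $\Gamma\subset\Omega$, with phases $\Omega^\pm$, unit tangent $\tau$, and unit normal $N$ pointing into $\Omega^+$. A prime denotes the arclength derivative, and the curvature $H$ is defined by $N'=H\tau$. We describe $\Gamma(t)$ as the graph $\{x+h(t,x)N(x):x\in\Gamma\}$.

### 1.2. Notation

We write $D$ for either of $\Omega^\pm$, and $\nu$ for its outer unit normal. Statements about $\partial\Omega$ are void when $D=\Omega^-$. The norms of $H^s(D)$ and $H^s(\Gamma)$ are $\|\cdot\|_s$ and $|\cdot|_s$, and $\langle\cdot,\cdot\rangle$ is the pairing on $\Gamma$. Unless a phase has been fixed, norms are summed over both phases.

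Let $\varrho$ be the signed distance to $\Gamma$. Extend $\tau$ as the rotated gradient of $\varrho$, and put $\bar\partial=\mu(\varrho)\,\tau\cdot\nabla$, where $\mu$ is a cutoff with small support, equal to $1$ near $0$. This vector field is divergence free and tangent to $\Gamma$, so $\bar\partial$ is skew-adjoint on $D$.

### 1.3. Pulling back to the reference domains

As in [HNS], let $\Psi^\pm$ be harmonic in $\Omega^\pm$, equal to $x+hN$ on $\Gamma$ and to $x$ on $\partial\Omega$. Set

$$
A=(\nabla\Psi)^{-1},\quad J=\det\nabla\Psi,\quad G=JAA^T,\quad \omega=1+Hh,\quad q=p\circ\Psi,\quad v=A^T\nabla q.
$$

Call $h$ *regular* if $\omega>0$ and the maps $\Psi^\pm$ are orientation-preserving diffeomorphisms onto the two closed phases. This is an open condition in $H^3(\Gamma)$, and $h=0$ satisfies it. The initial height is always assumed regular.

With $\Delta_\Psi q=A^k_j\partial_kv^j=J^{-1}\operatorname{div}(G\nabla q)$, problem (1.1) becomes

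$$
\begin{aligned}
q_t&=\Delta_\Psi q+v\cdot\Psi_t&&\text{in }\Omega^\pm,\\
q=0\ \text{ on }\Gamma,\qquad v\cdot\nu&=0&&\text{on }\partial\Omega,\\
h_t&=V:=-\omega^{-1}[v\cdot(\omega N-h'\tau)]&&\text{on }\Gamma,
\end{aligned}\tag{1.2}
$$

with $(q,h)|_{t=0}=(q_0,h_0)$. Since $JA^TN=\omega N-h'\tau$ on $\Gamma$, we have

$$
\omega V=\Phi^++\Phi^-,\qquad \Phi^\pm:=G\nabla q^\pm\cdot\nu|_\Gamma. \tag{1.3}
$$

Solutions are understood classically: $h(t)$ is regular, and $q$ and $\Psi$ have one time derivative and two space derivatives continuous up to the boundary.

### 1.4. Higher-order norms

Put $m_0=\|q_0\|_6+|h_0|_6$ and

$$
\begin{aligned}
\mathcal E&=\sum_{l=0}^3\big(\|\partial_t^lq\|_{6-2l}^2+|\partial_t^lh|_{6-2l}^2\big)+\sum_{l=0}^2\|\partial_t^lv\|_{5-2l}^2,\\
\mathcal D&=\sum_{l=0}^3\big(\|\partial_t^lq\|_{6.5-2l}^2+\|\partial_t^lv\|_{6-2l}^2\big)+\sum_{l=0}^2|\partial_t^{l+1}h|_{5-2l}^2.
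\end{aligned}
$$

Let $\mathcal S(t)$ be $\int_0^t\mathcal D$ plus the sum of the suprema over $[0,t]$ of the terms of $\mathcal E$.

Let $\lambda_1^\pm$ be the first eigenvalue of $-\Delta$ on $\Omega^\pm$, with the Dirichlet condition on $\Gamma$ and the Neumann condition on $\partial\Omega$. Fix $0<\eta<\lambda_1:=\min\lambda_1^\pm$ and set $\beta^\pm=2\lambda_1^\pm-\eta$.

The local norm of [HNS] is $\mathcal S$ with only the tangential derivatives of $v$ retained. Their global norm $S$ is obtained from it by multiplying the terms in $h$ by $e^{(\eta-\lambda_1)t}\le1$ and adding $\sum_\pm e^{\beta^\pm t}\sum_{l\le2}\|\partial_t^lq^\pm\|_{4-2l}^2$. At $t=0$ both norms control $m_0^2$.

### 1.5. Compatibility conditions

Differentiating (1.2) formally determines the initial values $q_j,v_j,g_j$ of $\partial_t^jq,\partial_t^jv,\partial_t^jh$. They are computed in the order $g_1,q_1,g_2,q_2,g_3$. The trace and product inequalities give

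$$
\|q_j\|_{6-2j}+|g_{j+1}|_{4.5-2j}\le Cm_0\qquad(j=0,1,2),\tag{1.4}
$$

where $C$ depends on $h_0$ and on an upper bound for $m_0$. The data are *compatible* if

$$
q_j=0\ \text{ on }\Gamma,\qquad v_j\cdot\nu=0\ \text{ on }\partial\Omega\qquad(j=0,1,2).\tag{1.5}
$$

## 2. Main results

**Theorem 2.1 (Local well-posedness).** *Let the data be compatible, with $m_0<\infty$ and $\partial_Nq_0^\pm\ge\delta>0$ on $\Gamma$. Then (1.2) has a unique solution on some interval $[0,T]$, $T>0$, and $\mathcal S(T)<\infty$. Each function appearing in $\mathcal E$ is continuous in time with values in the corresponding Sobolev space. In particular $\mathcal S$ is continuous and, after decreasing $T$,*

$$\mathcal S(t)\le2\mathcal S(0)\qquad(0\le t\le T).$$

*The last assertion also holds for the norms of [HNS].*

**Theorem 2.2 (Global existence, stability and decay).** *There are $\epsilon,C>0$, depending only on $\Omega,\Gamma,\eta$, with the following property. If the data are compatible, $\pm q_0^\pm\ge0$ and $m_0\le\epsilon$, then (1.2) has a unique global solution. For all $t\ge0$,*

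$$
\mathcal S(t)\le Cm_0^2,\qquad \sum_{l=0}^3\|\partial_t^lq^\pm(t)\|^2_{6-2l}\le Cm_0^2e^{-\beta^\pm t}.
$$

*Moreover, there is $h_\infty\in H^6(\Gamma)$ such that $|h(t)-h_\infty|_5\le Cm_0e^{-(\lambda_1-\eta/2)t}$.*

**Remark 2.3.** These statements contain Theorems 2.1 and 2.2 of [HNS] (we follow the arXiv version). The global theorem there assumes strict signs, a quantitative lower bound on $\partial_Nq_0^\pm$, the bound $\|q_0^\pm\|_4\le K\|q_0^\pm\|_0$, and $S(0)<\epsilon_0^2/F(K)$.

Theorem 2.2 gives $S(t)\le CS(0)$ and $|h(t)-h_0|_5\le CS(0)^{1/2}$ whenever $S(0)$ is small. Hence all their conclusions hold for every small $\epsilon_0$ and any $F\ge1$. Neither the lower bound nor $K$ plays a role.

**Remark 2.4.** Two points in the formulation of [HNS] have to be read as in Section 1.

First, the condition $v_2\cdot\nu=0$ in (1.5) is not displayed there, but the conclusion forces it. For a solution of finite norm, $v_{tt}$ is weakly continuous into $H^1$, so its normal trace on $\partial\Omega$ vanishes at $t=0$.

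Second, $\lambda_1^+$ is called a Dirichlet eigenvalue there, although $\partial\Omega$ is insulated. For small $\eta$, the stated decay is false with the larger, purely Dirichlet eigenvalue. To see this, remove a thin collar of $\Gamma$ from $\Omega^+$ and test $p^+\ge0$ against the first mixed eigenfunction of the remaining domain.

### 2.1. A brief history of prior results

Weak solutions, based on the enthalpy, go back to Kamenomostskaya [K] and Friedman [F]. Local classical solutions were constructed by Hanzawa [Ha] for one phase and by Meirmanov [M] for two. Prüss, Saal and Simonett [PSS] obtained analytic solutions by maximal regularity.

For one phase, Hadžić and Shkoller proved Sobolev well-posedness in [HS3] and global stability in [HS1, HS2]. The two-phase theorems are due to Hadžić, Navarro and Shkoller [HNS], and we know of no other proof of them. Their energy contains mixed space and time derivatives, and carries harmonic weights with boundary values proportional to $1/\partial_Nq^\pm$. Controlling these weights requires nearly sharp lower bounds on $\partial_Nq^\pm$, which come from barriers built with Pucci operators.

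### 2.2. Methodology and outline of the paper

For a given interface, the temperature solves a linear heat equation. The only nonlinear task is to bound $|h|_6$.

For this we regard the heat equation as an elliptic equation with source $p_t$. Then $\zeta=\omega^{-1}\bar\partial^6h$ satisfies, schematically,

$$
\omega^2\zeta_t+\mathcal N^+(b^+\zeta)+\mathcal N^-(b^-\zeta)=\text{transport}+\partial_t(\text{a term controlled by }q)+\text{remainder}.
$$

Here $\mathcal N^\pm$ are elliptic Dirichlet-to-Neumann operators, and $b^\pm$ is a positive multiple of $\partial_np^\pm$. The inequality $2\zeta\,\mathcal N\zeta\ge\mathcal N(\zeta^2)$ handles each phase separately as soon as $b^\pm\ge0$. We never divide by $b^\pm$, so the weights and lower bounds are not needed. The same estimate constructs the solution on a short interval or, for small data, on any interval.

Several ingredients are borrowed.

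- The pointwise inequality is due to Córdoba and Córdoba [CC]. Versions for Dirichlet-to-Neumann operators are in [CM, AMS], and it is paired with a Rayleigh–Taylor coefficient in the work [CCG] on the Muskat problem.
- The function $u$ in Lemma 3.4 is Alinhac's good unknown [Al], which also appears in the energy of [HNS]. That lemma is a variant of the shape derivative formula of [La].
- Uniqueness is the classical enthalpy argument.

Section 3 contains the common part of the two proofs, and Sections 4 and 5 complete them. Appendix A states the standard linear facts we use. No result on free boundary problems is assumed.

## 3. Approximate problems and energy estimates

### 3.1. Function spaces

We treat two cases together, on a time interval $I=(-t_*,T)$.

- **(L)** The hypotheses of Theorem 2.1 hold, $0<T\le t_*\le1$, $\gamma^\pm=0$ and $h_*=h_0$.
- **(G)** The hypotheses of Theorem 2.2 hold, $t_*=1$, $T\ge1$ is arbitrary, $\gamma^\pm=\beta^\pm/2$ and $h_*=0$.

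Constants never depend on $T$, or on the parameters $\kappa,\sigma$ introduced below. In case (L) they may depend on the data and on $t_*$. In case (G) they depend only on $\Omega,\Gamma,\eta$.

Fix $r>0$ so that all heights with $|h-h_*|_3\le r$ are regular, with $J$ and $\omega$ uniformly positive. In case (G), decrease $r$ so that the first eigenvalues of the corresponding phases are at least $\lambda_1^\pm-\eta/4$. This is possible by comparing Rayleigh quotients.

On $D$, $\Gamma$ or $\partial\Omega$, let

$$X^s=L^2(I;H^s)\cap H^{s/2}(I;L^2).$$

A subscript $+$ denotes the subspace of functions vanishing for $t<0$, and $\mathbf 1_+$ is the indicator of $\{t>0\}$. The first two lines of (1.2) read $\mathcal P_hq=0$, where

$$
\mathcal P_hq=\big(P_hq,\ q|_\Gamma,\ A\nu\cdot\nabla q|_{\partial\Omega}\big),\qquad P_hq=q_t-a:\nabla^2q-d\cdot\nabla q.
$$

Here $a=AA^T$, and $d$ is linear in $(\nabla^2\Psi,\Psi_t)$ with coefficients smooth in $\nabla\Psi$. On $\partial\Omega$ we have $A\nu\cdot\nu=1/J>0$. The data space for $\mathcal P_h$ is

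$$\mathcal F^s=X_+^{s-2}(D)\times X_+^{s-1/2}(\Gamma)\times X_+^{s-3/2}(\partial\Omega).$$

### 3.2. Extension of the initial data

Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and let $\Lambda^2=1-\bar\partial^2$ on $\Gamma$. Define

$$
\ell=\chi(t\Lambda^2)\sum_{j=1}^3\frac{t^j}{j!}g_j,\qquad \bar h=\chi(t\Lambda^2)h_0+\ell.
$$

Rescaling time in each Fourier mode and using (1.4), we obtain

$$
\|\bar h\|_{X^7}+\|\ell_t\|_{X^{5.5}}+\|\mathbf 1_+(\bar h-\ell)_t\|_{X^5}+\int|\ell_t|_6\,dt\le Cm_0.\tag{3.1}
$$

For the last term, $\Lambda^2\le1/|t|$ on the support of the multiplier, so $|\ell_t|_6\le Cm_0|t|^{-3/4}$ and $\ell=0$ for $|t|\ge1$. Take $t_*$ small in case (L), and $m_0$ small in case (G), so that $|\bar h-h_*|_3\le r/2$ for $|t|\le t_*$.

**Lemma 3.1.** *There is $\bar q$, vanishing for $t\ge t_*$, with $\bar q(0)=q_0$ and*

$$
\|\bar q\|_{X^7}+\|\mathbf 1_+\mathcal P_{\bar h}\bar q\|_{\mathcal F^7}+\|\mathbf 1_+(V(\bar q,\bar h)-\ell_t)\|_{X^{5.5}}\le Cm_0.
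$$

*Proof.* Work on $(-t_*,t_*)$. Extend $q_0,q_1,q_2$ to $\mathbb R^2$ and put

$$q^*=\chi(t(1-\Delta))\sum_{j\le2}\frac{t^j}{j!}q_j\in X^7.$$

Then $F=P_{\bar h}q^*\in X^5$ and $F(0)=F_t(0)=0$. The index $5$ is exceptional in (A1), so $q^*$ needs a correction.

Extend $F$ to $\mathbb R^2$ by a linear extension operator. Solve $z_t-\Delta z=F$ for $t>0$ with $z(0)=0$, and extend $z$ to negative times in $X^7$. Since $z,z_t,z_{tt}$ vanish at $t=0$,

$$\mathbf 1_+z\in L^2H^7\cap H^3H^1\subset H^{5/2}H^2.$$

Hence $\mathbf 1_+\nabla z$ and $\mathbf 1_+\nabla^2z$ belong to $X^5$, and so does

$$\mathbf 1_+P_{\bar h}(q^*-z)=\mathbf 1_+\big((a-\mathrm{Id}):\nabla^2z+d\cdot\nabla z\big).$$

Set $\bar q=\chi(t/t_*)(q^*-z)$. The two boundary components of $\mathcal P_{\bar h}\bar q$, and $V(\bar q,\bar h)-\ell_t$, lie in $X^{6.5}$, $X^{5.5}$ and $X^{5.5}$ respectively. Their time derivatives of order at most two vanish at $t=0$, by (1.5) and the definition of $g_j$. So (A1) applies to them. All the norms involved are at most $Cm_0$. ∎

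### 3.3. The linear problem

Let $\mathcal H=L^2(I;H^6(\Gamma))\cap H^{13/4}(I;L^2(\Gamma))$. We norm it by the supremum of the norms over subintervals of length $\min(|I|,2)$. Let $\mathcal B\subset\mathcal H_+$ be the closed ball of radius $\rho\le1$ about $0$, where $\rho$ is so small that $|k(t)|_3\le r/2$ for $k\in\mathcal B$.

The heights $h=\bar h+k$ with $k\in\mathcal B$ are called *admissible*. For them, on each of these subintervals, $\Psi$ is bounded in $X^{6.5}$, $a$ in $X^{5.5}$, and $d$ in $X^{4.5}$. In particular

$$
\|\Psi\|_{5.5}+\|\Psi_t\|_{3.5}+|h|_5+|h_t|_3\le C.\tag{3.2}
$$

**Proposition 3.2.** *For admissible $h$ there is a unique $q\in\bar q+X_+^{6.5}$ with $\mathcal P_hq=0$ for $t>0$. It has the following properties.*

1. *$\|e^{\gamma t}q\|_{X^{6.5}}+\|\mathbf 1_+(V-\ell_t)\|_{X^5}\le Cm_0$, and $\mathbf 1_+(V-\ell_t)\in X_+^5$ depends continuously on $k\in\mathcal B$.*
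2. *The functions $b^\pm:=\omega\,v^\pm\cdot N$ are nonnegative on $[0,T]\times\Gamma$ in case (G). In case (L) they are bounded below by a positive constant, provided $T$ is small.*
3. *If $h_t\in X^5$, then $\|e^{\gamma t}q_t\|_{X^5}\le C'm_0$, where $C'$ also depends on an upper bound for $\|h_t\|_{X^5}$.*

*Proof.* The function $w=q-\bar q$ must solve

$$
\mathcal P_hw=-\mathbf 1_+\mathcal P_{\bar h}\bar q-(\mathcal P_h-\mathcal P_{\bar h})\bar q.\tag{3.3}
$$

The right side is supported in $[0,t_*]$ and has norm at most $Cm_0$ in $\mathcal F^{6.5}$. Lemma A.1 gives a unique $w$, depending continuously on $k$.

Since $p$ vanishes on the interface,

$$\frac d{dt}\int_{\Omega^\pm(t)}p^2=-2\int_{\Omega^\pm(t)}|\nabla p|^2\qquad(t>0).$$

By the choice of $r$, this gives $\|e^{\gamma t}q\|_{L^2L^2}\le Cm_0$ in both cases. Now (A.1) gives the bound on $q$. The bound on $V$ follows from Lemma 3.1 and

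$$\mathbf 1_+(V-\ell_t)=V(q,h)-V(\bar q,\bar h)+\mathbf 1_+(V(\bar q,\bar h)-\ell_t).$$

For (2), $v=(\partial_np)n$ on $\Gamma$, so $b$ and $\partial_Nq$ are positive multiples of $\partial_np$. In case (G), the weak maximum principle gives $\pm p^\pm\ge0$, hence $\partial_np^\pm\ge0$. In case (L), $b(0)$ is strictly positive, and $b_t$ is bounded by (1).

For (3), we now have $\Psi_t\in X^5$, so $a_t,A_t\in X^4$ and $d_t\in X^3$. Let $\dot{\mathcal P}_h$ be the operator obtained by differentiating the coefficients of $\mathcal P_h$ in time. From (3.3),

$$
\mathcal P_hw_t=-\partial_t(\mathbf 1_+\mathcal P_{\bar h}\bar q)-(\mathcal P_h-\mathcal P_{\bar h})\bar q_t-(\dot{\mathcal P}_h-\dot{\mathcal P}_{\bar h})\bar q-\dot{\mathcal P}_hw.
$$

After multiplication by $e^{\gamma t}$, the right side has norm at most $C'm_0$ in $\mathcal F^5$. We know that $w_t\in X_+^{4.5}$. Lemma A.1, used with $s=5$ for existence and with $s=4.5$ for uniqueness, gives the claim. ∎

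### 3.4. The approximate $\kappa$-problems

For $0<\kappa\le1$ and $0\le\sigma\le1$, we seek an admissible $h$ such that

$$
h_t-\kappa(h-\bar h)''=\sigma V+(1-\sigma)\ell_t\qquad(t>0),\tag{3.4}
$$

where $V$ is computed from Proposition 3.2. Equivalently,

$$
k_t-\kappa k''=\sigma\mathbf 1_+(V-\ell_t)-\mathbf 1_+(\bar h-\ell)_t.\tag{3.5}
$$

The right side of (3.5) has norm at most $Cm_0$ in $X^5_+$. Solving the heat equation on $\Gamma$ with this right side defines a map $K(\sigma,k)$, which takes $[0,1]\times\mathcal B$ continuously into a bounded subset of $X_+^7$. Thus $K$ is compact as a map into $\mathcal H_+$, and its fixed points are the solutions of (3.4).

The space-time multiplier $\partial_t(\partial_t-\kappa\bar\partial^2)^{-1}$ has modulus at most one. Therefore every solution satisfies

$$
h\in X^7,\qquad \|h_t\|_{X^5}+\|e^{\gamma t}q_t\|_{X^5}\le Cm_0,\tag{3.6}
$$

where the bound on $q_t$ comes from Proposition 3.2(3).

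### 3.5. Derivation of the energy inequality

Throughout this subsection $h$ is admissible and belongs to $X^7$. Constants do not depend on its $X^7$ norm. Fix a phase $D$ and a time $t>0$.

For a function $\zeta$ on $\Gamma$, let $R\zeta$ solve

$$\operatorname{div}(G\nabla R\zeta)=0\ \text{ in }D,\qquad R\zeta=\zeta\ \text{ on }\Gamma,\qquad R\zeta=0\ \text{ on }\partial\Omega.$$

**Lemma 3.3.** *Let $\zeta\in H^1(\Gamma)$. For every vector field $F\in H^{1/2}(D)$,*

$$
\Big|\int_DF\cdot\nabla R\zeta\Big|\le C\|F\|_{1/2}|\zeta|_0.\tag{3.7}
$$

*If $0\le b\in H^3(\Gamma)$, then $\mathcal I:=\int_D(Rb)\,G\nabla R\zeta\cdot\nabla R\zeta\ge0$, and*

$$
\int_DG\nabla(Rb\,R\zeta)\cdot\nabla R\zeta\ge\mathcal I-C|b|_3|\zeta|_0^2,\tag{3.8}
$$

$$
|b\zeta|_{1/2}^2\le C|b|_3\big(\mathcal I+|b|_3|\zeta|_0^2\big).\tag{3.9}
$$

*Proof.* We have $\|R\zeta\|_1\le C|\zeta|_{1/2}$. If $\operatorname{div}(G\nabla z)=g$ with $z\in H^1_0(D)$, then $\int_Dg\,R\zeta=\langle\zeta,G\nabla z\cdot\nu\rangle$. By $H^2$ regularity, $\|R\zeta\|_0\le C|\zeta|_{-1/2}$.

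The integral in (3.7) is therefore at most $C\|F\|_0|\zeta|_{1/2}$. After an integration by parts, it is also at most $C\|F\|_1|\zeta|_{-1/2}$. Interpolation proves (3.7).

The maximum principle gives $Rb\ge0$, and $\|Rb\|_{C^1}\le C|b|_3$. The left side of (3.8) equals

$$
\mathcal I+\frac12\int_DG\nabla Rb\cdot\nabla(R\zeta)^2=\mathcal I+\frac12\int_\Gamma\zeta^2\,G\nabla Rb\cdot\nu,
$$

which proves (3.8). Finally, (3.9) is the trace inequality for $Rb\,R\zeta$. ∎

Now put

$$\mathcal Q=\|q\|_{6.5}+\|q\|_{5.5}\big(|h|_6+|h_t|_5\big),$$

and write $\mathcal O$ for any function on $D$ with $\|\mathcal O\|_{1/2}\le C\mathcal Q$. We have $\|\Psi\|_{6.5}\le C(1+|h|_6)$ and $\|\Psi_t\|_{5.5}\le C|h_t|_5$. Together with (3.2), (A2) and the heat equation, this gives

$$
\begin{gathered}
\|v\|_{4.5}+\|q_t\|_{3.5}\le C\|q\|_{5.5},\\
\|v\|_{5.5}+\|G\nabla q\|_{5.5}+\|Jv\cdot\Psi_t\|_{5.5}+\|q_t\|_{4.5}\le C\mathcal Q.
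\end{gathered}\tag{3.10}
$$

Let $f=q_t-v\cdot\Psi_t$, so that $\operatorname{div}(G\nabla q)=Jf$. For almost every $t$ we have $f\in H^5$ and $G\in H^6$, hence $q\in H^7$ by (A3). This justifies the next computation. Define

$$
\zeta=\omega^{-1}\bar\partial^6h,\qquad \xi=\bar\partial^6\Psi,\qquad u=\bar\partial^6q-v\cdot\xi,\qquad \psi=v\wedge\xi,
$$

where $v\wedge\xi=v^1\xi^2-v^2\xi^1$. Write $\nabla^\perp=(\partial_2,-\partial_1)$.

**Lemma 3.4.** *For almost every $t>0$ and every $\phi\in H^1(D)$,*

$$
\bar\partial^6v=A^T\nabla u+\mathcal O,\tag{3.11}
$$

$$
\langle\bar\partial^6\Phi,\phi\rangle=\int_D(G\nabla u+\nabla^\perp\psi+\mathcal O)\cdot\nabla\phi-\int_DJ\,\bar\partial^5q_t\,\bar\partial\phi.\tag{3.12}
$$

*On $\Gamma$, with $c=\omega\,v\wedge N$,*

$$
|u+b\zeta|_1+|\psi-c\zeta|_1\le C\mathcal Q.\tag{3.13}
$$

*Proof.* Every product $\bar\partial^j\nabla\Psi\,\bar\partial^{6-j}v$ with $1\le j\le5$ is $\mathcal O$. Indeed, for $j\le3$ the first factor is bounded in $H^{3/2}$ and the second is $\mathcal O$. For $j\ge4$ the first has $H^{1/2}$ norm at most $C(1+|h|_6)$, and the second has $H^{3/2}$ norm at most $C\|q\|_{5.5}$.

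The same estimates cover $(\nabla v)\xi$ and the terms produced by $[\bar\partial^6,\nabla]$. With (3.10), they also give

$$\bar\partial^5(Jf)=J\bar\partial^5q_t+\mathcal O.$$

Applying $\bar\partial^6$ to $\nabla q=(\nabla\Psi)^Tv$ yields

$$\nabla\bar\partial^6q=(\nabla\Psi)^T\bar\partial^6v+\nabla(v\cdot\xi)+\mathcal O,$$

which is (3.11).

Next, $B:=G\nabla q=\operatorname{adj}(\nabla\Psi)v$, and the adjugate of a $2\times2$ matrix is linear in its entries. Direct computation gives $\operatorname{adj}(\nabla\xi)v=\nabla^\perp\psi+\mathcal O$. Consequently

$$\bar\partial^6B=G\nabla u+\nabla^\perp\psi+\mathcal O.$$

For smooth $\phi$, test $\operatorname{div}B=Jf$ against $\bar\partial^6\phi$ and integrate by parts tangentially:

$$
\langle\bar\partial^6\Phi,\phi\rangle=\int_D(\bar\partial^6B+\mathcal O)\cdot\nabla\phi-\int_D\bar\partial^5(Jf)\,\bar\partial\phi.
$$

The commutator terms here contain at most five derivatives of $B$. This proves (3.12), first for smooth $\phi$ and then by density.

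On $\Gamma$ we have $\bar\partial^6q=0$ and $|\xi-\omega\zeta N|_1\le C(1+|h|_6)$, which gives (3.13). ∎

Let $\mathcal I^\pm$ be the quantity in Lemma 3.3 formed with $b^\pm$ and this $\zeta$.

**Proposition 3.5 (Energy inequality).** *For $0\le t\le T$,*

$$
\int_0^t\big(\langle\bar\partial^6V,\bar\partial^6h\rangle+\mathcal I^++\mathcal I^-\big)\le C\sup_{[0,t]}\big(\|q\|_{5.5}|h|_6\big)+C\int_0^t\big(\mathcal Q|h|_6+\|q\|_{6.5}|h_t|_5\big).
$$

*Proof.* By (1.3) and (3.10),

$$|\bar\partial^6V-\omega^{-1}\bar\partial^6(\Phi^++\Phi^-)|_0\le C\mathcal Q.$$

It therefore suffices to estimate $\langle\bar\partial^6\Phi,\zeta\rangle$ in each phase. Take $\phi=R\zeta$ in (3.12). By (3.7), the term $\mathcal O$ contributes at most $C\mathcal Q|\zeta|_0$. Three terms remain.

*The dissipative term.* By (3.13), $u+Rb\,R\zeta$ has the same boundary values as some $\tilde u$ with $\|\tilde u\|_{3/2}\le C\mathcal Q$. The integral $\int_DG\nabla u\cdot\nabla R\zeta$ depends only on the boundary values of $u$. Since $|b|_3\le C\|q\|_{5.5}$, (3.7) and (3.8) give

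$$\int_DG\nabla u\cdot\nabla R\zeta\le-\mathcal I+C\mathcal Q|\zeta|_0.$$

*The transport term.* Up to orientation, $\int_D\nabla^\perp\psi\cdot\nabla R\zeta$ equals

$$\int_\Gamma\psi'\zeta=\frac12\int_\Gamma c'\zeta^2+\int_\Gamma(\psi-c\zeta)'\zeta.$$

Its absolute value is at most $C\mathcal Q|\zeta|_0$.

*The time derivative.* Put $y=\bar\partial^5q$. Let $z\in H^1_0(D)$ solve $\operatorname{div}(G\nabla z)=\bar\partial(Jy)$, so that $\|z\|_{2.5}\le C\|q\|_{6.5}$.

Suppose first that $\zeta$ is replaced by a smooth function of $(t,x)$. Differentiating the equation for $R\zeta$ in time and applying Green's formula gives

$$
\int_D\bar\partial(Jy)\,(R\zeta)_t=\langle\zeta_t,G\nabla z\cdot\nu\rangle+\int_DG_t\nabla z\cdot\nabla R\zeta.
$$

It follows that

$$
\begin{aligned}
\int_DJy_t\,\bar\partial R\zeta={}&\frac d{dt}\int_DJy\,\bar\partial R\zeta-\int_DJ_ty\,\bar\partial R\zeta\\
&+\langle\zeta_t,G\nabla z\cdot\nu\rangle+\int_DG_t\nabla z\cdot\nabla R\zeta.
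\end{aligned}
$$

Integrate in time, and apply (3.7) to the three interior integrals on the right. The result is

$$
\Big|\int_0^t\!\!\int_DJy_t\,\bar\partial R\zeta\Big|\le C\sup_{[0,t]}\big(\|q\|_{5.5}|\zeta|_0\big)+C\int_0^t\|q\|_{6.5}\big(|\zeta|_0+|\zeta_t|_{-1}\big).
$$

Since $y_t\in L^2L^2$, this inequality extends by density to $\zeta\in L^2H^1\cap H^1H^{-1}$. Our $\zeta$ belongs to that space, with $|\zeta|_0\le C|h|_6$ and $|\zeta_t|_{-1}\le C|h_t|_5$. Adding the two phases finishes the proof. ∎

### 3.6. Energy estimates

**Proposition 3.6.** *Every admissible solution of (3.4) satisfies*

$$
\sup_{[0,T]}|h|_6\le Cm_0.\tag{3.14}
$$

*If $\sigma=1$, then also*

$$
\sup_{[0,T]}e^{\gamma t}\|q\|_6+\|v\|_{L^2(0,T;H^6)}+\|b^\pm\zeta\|_{L^2(0,T;H^{1/2})}\le Cm_0.\tag{3.15}
$$

*Proof.* Proposition 3.2 and (3.6) give

$$
\sup\|q\|_{5.5}+\int_0^T\big(\|q\|_{6.5}+\|q\|_{5.5}|h_t|_5\big)\le Cm_0,\qquad \int_0^T\|q\|_{6.5}|h_t|_5\le Cm_0^2.
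$$

Here we use $T\le1$ in case (L), and $\gamma^\pm>0$ in case (G). Integrating (3.4) over $\Gamma$ bounds the mean of $h$ by $Cm_0$.

Apply $\bar\partial^6$ to (3.4) and pair with $\bar\partial^6h$. The viscous terms contribute at most $\frac\kappa4|\bar h|_7^2$ to the right side, and $\ell_t$ contributes at most $|\ell_t|_6|h|_6$. With $M(t)=\sup_{[0,t]}|h|_6$, Proposition 3.5 and (3.1) yield

$$
|h(t)|_6^2+\sigma\int_0^t(\mathcal I^++\mathcal I^-)\le Cm_0^2+Cm_0M(t)+C\int_0^t\|q\|_{5.5}M^2.
$$

Young's and Gronwall's inequalities give (3.14).

Now let $\sigma=1$. Then $\int_0^T(\mathcal I^++\mathcal I^-+\mathcal Q^2)\le Cm_0^2$, and (3.9) bounds $b^\pm\zeta$. By (3.14), $G$ is bounded in $H^{5.5}$. So (A3) gives $\|q\|_6\le C(\|q_t\|_4+\|q\|_5)$, which bounds the first term in (3.15).

It remains to estimate $v$. For $\phi\in H^1_0(D)$, both the left side of (3.12) and the term containing $\psi$ vanish. Thus (3.12) is a Dirichlet problem for $u$. With (3.11) and (3.13), it gives

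$$\|\bar\partial^6v\|_0\le C(\|u\|_1+\mathcal Q)\le C\big(|b\zeta|_{1/2}+\|q_t\|_5+\mathcal Q\big).$$

The field $v\circ\Psi^{-1}=\nabla p$ has zero curl and divergence $f\circ\Psi^{-1}$. Near $\Gamma$ these two equations can be solved for the normal derivative:

$$\partial_\varrho v=M_1\bar\partial v+M_2f,$$

where $M_1,M_2$ are smooth functions of $(x,\nabla\Psi)$. Applying $\partial_\varrho^j\bar\partial^{5-j}$ for $j=0,\dots,5$ in turn bounds every sixth derivative of $v$ near $\Gamma$. Away from $\Gamma$, all spatial derivatives of the harmonic map $\Psi$ are bounded, and local elliptic regularity applies. Hence

$$\|v\|_6\le C\big(|b\zeta|_{1/2}+\|q_t\|_5+\mathcal Q\big),$$

and (3.15) follows. ∎

### 3.7. Existence and uniqueness

**Proposition 3.7.** *Take $T$ small in case (L), and $m_0$ small, independently of $T$, in case (G). Then (1.2) has a unique solution on $[0,T]$. It satisfies (3.14), (3.15) and*

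$$
\mathcal S(T)\le Cm_0^2,\qquad \|e^{\gamma t}q\|_{X^{6.5}}+\sup_{[0,T]}e^{\gamma t}\sum_{l=0}^3\|\partial_t^lq\|_{6-2l}\le Cm_0.\tag{3.16}
$$

*Proof.* **Step 1: the $\kappa$-problem.** By (3.1), (3.6) and (3.14), every fixed point of $K(\sigma,\cdot)$ in $\mathcal B$ obeys

$$\sup|k|_6+\|k_t\|_{X^5}\le Cm_0.$$

The map $K(0,\cdot)$ is constant. Its value obeys the same bound, because for $\sigma=0$ the estimate involves neither $q$ nor admissibility.

In case (G) this gives $\|k\|_{\mathcal H}\le Cm_0<\rho$. In case (L), $k$ vanishes for $t<0$, so $\|k\|_{L^2H^6}\le CT^{1/2}$. Interpolation with the bound in $H^{7/2}L^2$ then gives $\|k\|_{\mathcal H}\le CT^{1/28}<\rho$.

Thus $K(0,\cdot)$ has its value in the interior of $\mathcal B$, and no $K(\sigma,\cdot)$ has a fixed point on $\partial\mathcal B$. By the Leray–Schauder theorem (A5), equation (3.4) has an admissible solution for $\sigma=1$.

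**Step 2: the limit.** Let $\kappa\to0$. Along a subsequence, $q$ and $\Psi$ converge strongly in $X^6$, while $\kappa k''\to0$ in $L^2H^4$. The limit solves (1.2). It inherits (3.14), (3.15), and the bounds in Proposition 3.2(1) and (3.6).

Since $q_t,\Psi_t\in X^5$, we have $\|v_t\|_{X^4}\le Cm_0$. By (A1), these bounds control every term of $\mathcal S$ except the suprema of $|h_{ttt}|_0$ and $\|q_{ttt}\|_0$.

For those we use the equations. The functions $v_{tt}$ and $h'_{tt}$ are continuous into $H^1$, so $h_{ttt}=V_{tt}$ is continuous into $H^{1/2}(\Gamma)$. Then $a_{tt}$ and $d_{tt}$ are continuous into $L^2$, and so is

$$q_{ttt}=\partial_t^2(a:\nabla^2q+d\cdot\nabla q).$$

The norms of $h_{ttt}$ and $q_{ttt}$ are at most $Cm_0$ and $Cm_0e^{-\gamma t}$ respectively. This proves (3.16).

**Step 3: uniqueness.** Let $p_1$ be the temperature on $\Omega$ just constructed, and let $p_2$ be that of another solution. Let $\mathbf 1_i$ be the indicator of the corresponding liquid phase. Suppose the solutions agree up to a time $t_0<T$. For $t$ slightly larger than $t_0$,

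$$(\mathbf 1_1-\mathbf 1_2)(p_1-p_2)\ge0.$$

In case (G) this follows from the maximum principle. In case (L), $\partial_np_i^\pm>0$ for $t$ near $t_0$. Hence $\pm p_i^\pm\ge0$ in a fixed neighbourhood of $\Gamma(t_0)$, and this neighbourhood contains the set where $\mathbf 1_1\ne\mathbf 1_2$.

By (1.1), the enthalpy $e_i=p_i+\mathbf 1_i$ satisfies $\partial_te_i=\Delta p_i$ weakly in $\Omega$, with the Neumann condition. Put $W=\int_{t_0}^t(p_1-p_2)$. Then $e_1-e_2=\Delta W$, and testing against $W_t=p_1-p_2$ gives

$$\frac12\frac d{dt}\int_\Omega|\nabla W|^2+\int_\Omega(p_1-p_2)^2\le0.$$

So $p_1=p_2$ and $e_1=e_2$ on an interval beyond $t_0$. The two solutions therefore agree on all of $[0,T]$. ∎

## 4. Local well-posedness: proof of Theorem 2.1

Apply Proposition 3.7 in case (L). Its proof already gives time continuity of all the functions in $\mathcal E$, except for $h$ in $H^6$, $q$ in $H^6$ and $v$ in $H^5$.

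Since $b^\pm$ is bounded below and bounded in $H^3$, (3.15) gives $\zeta\in L^2H^{1/2}$. Hence $h\in L^2H^{6.5}$. Together with $v\in L^2H^6$, this yields $h_t=V\in L^2H^{5.5}$, and therefore $h\in C([0,T];H^6)$.

Moreover $\Psi\in L^2H^7$, so $\nabla q=(\nabla\Psi)^Tv\in L^2H^6$. Since $q_t\in L^2H^5$, we obtain $q\in C([0,T];H^6)$, and then $v\in C([0,T];H^5)$.

Thus $\mathcal S$ and the norms of [HNS] are continuous. They are positive at $t=0$, so they at most double on a sufficiently short interval. ∎

## 5. Global well-posedness: proof of Theorem 2.2

Apply Proposition 3.7 in case (G) for every $T\ge1$. By uniqueness, these solutions form one global solution. The constants in (3.16) do not depend on $T$, which proves the bound on $\mathcal S$ and the decay of the temperature.

By (1.3), (3.14) and the trace theorem, $|h_t|_5\le C\|q\|_{6.5}$. The Cauchy–Schwarz inequality and (3.16) give

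$$\int_t^\infty|h_t|_5\le Cm_0e^{-(\lambda_1-\eta/2)t}.$$

So $h(t)$ converges in $H^5$ at the stated rate. Its limit lies in $H^6$ by (3.14). ∎

## Appendix A. Basic inequalities

We use the following standard facts. Since $|I|\ge t_*$, the constants in (A1) and (A2) are independent of $T$.

**(A1) Embeddings and traces** [LM, Chapters 1 and 4]. For $0\le2\vartheta\le s$, $X^s\subset H^\vartheta(I;H^{s-2\vartheta})$. The maps $\nabla$, $\partial_t$ and the boundary trace send $X^s$ to $X^{s-1}$, $X^{s-2}$ and $X^{s-1/2}$, for $s\ge1$, $s\ge2$ and $s>1/2$ respectively. For $s>1$, $X^s\subset C(\bar I;H^{s-1})$.

If $s>0$ is not an odd integer and $\partial_t^jf(0)=0$ whenever $2j+1<s$, then $\|\mathbf 1_+f\|_{X^s}\le C\|f\|_{X^s}$.

On $\mathbb R^2$ and a bounded time interval, the Fourier transform shows that the solution of $z_t-\Delta z=F$, $z(0)=0$, satisfies $\|z\|_{X^7}\le C\|F\|_{X^5}$.

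**(A2) Products** (see [Y] for the anisotropic scale). For $s>2$, elements of $X^s$ are Hölder continuous, smooth functions act on $X^s$ by composition, and

$$\|fg\|_{X^s}\le C\big(\|f\|_{L^\infty}\|g\|_{X^s}+\|f\|_{X^s}\|g\|_{L^\infty}\big).$$

The same holds for $H^s$ with $s>1$. Also, $H^{3/2}(D)$ multiplies $H^{1/2}(D)$. By summing over time intervals, a function multiplies $X^s$ as soon as it is bounded in $X^s$ on subintervals of length $\min(|I|,2)$.

**(A3) Elliptic regularity.** Let $m\ge2$ be an integer, and let $G\in H^{\max(m-1,3)}(D)$ be symmetric and uniformly positive. Suppose $z\in H^1(D)$ solves $\operatorname{div}(G\nabla z)=g$, with $z=0$ on $\Gamma$, and with $z=0$ or $G\nabla z\cdot\nu=0$ on $\partial\Omega$. Then $\|z\|_m\le C\|g\|_{m-2}$, where $C$ depends on the stated bounds for $G$. The case $m=2.5$ follows by interpolation. See [CS] for elliptic estimates with Sobolev coefficients.

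**(A4) Parabolic regularity** ([AV, Theorem 12.1]; for real $s$, [LMM, Theorem 4.1]). Consider a uniformly parabolic second-order operator with smooth real coefficients, together with the Dirichlet condition on $\Gamma$ and a smooth transversal derivative on $\partial\Omega$. On a bounded time interval it defines an isomorphism $X_+^s(D)\to\mathcal F^s$ for every $s>2$. The two disjoint parts of the boundary are treated separately, by a partition of unity.

**(A5) Leray–Schauder theorem** [LS]. Let $\mathcal B$ be a closed ball in a Banach space $Y$, and let $K:[0,1]\times\mathcal B\to Y$ be continuous with relatively compact range. Suppose that $K(0,\cdot)$ is a constant in the interior of $\mathcal B$, and that no $K(\sigma,\cdot)$ has a fixed point on $\partial\mathcal B$. Then $K(1,\cdot)$ has a fixed point.

The next lemma transfers (A4) to our coefficients.

**Lemma A.1.** *Let $h$ be admissible and $4<s\le6.5$. Then $\mathcal P_h:X_+^s(D)\to\mathcal F^s$ is an isomorphism, and*

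$$
\|e^{\gamma t}w\|_{X^s}\le C\big(\|e^{\gamma t}\mathcal P_hw\|_{\mathcal F^s}+\|e^{\gamma t}w\|_{L^2L^2}\big),\tag{A.1}
$$

*with $C$ independent of $T$.*

*Proof.* The coefficients $a$ and $A\nu$ are uniformly Hölder continuous. Take a space-time partition of unity with small supports of a fixed size. For each member $\phi$, freeze $a$, and the normal and tangential components of $A\nu$, at a point of its support. The frozen operators form a compact family, so (A4) applies to $\phi w$, on a time interval of length at most one, with a uniform constant.

By (A2), the error caused by freezing is at most

$$C\,\mathrm{osc}\,\|\phi w\|_{X^s}+C'\|\phi w\|_{L^\infty W^{2,\infty}}.$$

Here $\mathrm{osc}$ is the oscillation of the coefficients near the support of $\phi$, and $C$ is independent of the size of that support. The first term is absorbed when the supports are small enough. The second term, the term $d\cdot\nabla w$, and the commutators with $\phi$ are controlled by local $X^{s'}$ norms of $w$, where $\max(4,s-1)<s'<s$.

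Sum the squares of these estimates and interpolate $X^{s'}$ between $X^s$ and $L^2L^2$. This gives (A.1) without the weight. The weight adds only the lower-order term $\gamma w$ to the operator, so (A.1) follows.

The unweighted estimate holds on every $(-t_*,t)$ with $0<t\le T$, and its left side controls $\|w(t)\|_0$. Gronwall's inequality then removes the last term, with a constant that may depend on $T$. The same bound holds along the segment joining $\mathcal P_h$ to $\mathcal P_0$. Since $\mathcal P_0$ is invertible by (A4), the method of continuity completes the proof. ∎
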